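\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Wasserstein Robust Quantile Regression via a Tangent Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Mao and Wang proved that quantile regression over a type-$p$ Wasserstein
ball is equivalent to norm-regularized quantile regression, up to an explicit
shift of the intercept. We give a short proof for all $p\in[1,\infty]$ and all
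reference distributions. It rests on H\"older's inequality and on the fact that a
concave function lies below its tangent: the regularization constant is the height
of the tangent, and the intercept shift is its slope. No strong duality,
projection or minimax theorem is used. The same two estimates give a short proof
of their companion theorem, which says that for $p>1$ no other convex loss has an
additive regularization. For this conclusion it is enough to examine very small
and very large balls around a point mass.
\end{abstract}

\noindent\textbf{Keywords:} Quantile regression, Distributionally robust
optimization, Wasserstein distance, Regularization, H\"older's inequality

\section{Introduction}

Linear quantile regression \citep{KB78} fits the $\alpha$-quantile of a response
$Y$ given covariates $\X\in\R^d$ by minimizing
$\E[\ell_\alpha(Y-\bb^\top\X-s)]$ over a slope vector $\bb$ and an intercept $s$.
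Here $\alpha\in(0,1)$, and the check loss is
\[
\ell_\alpha(x)=\max\{\alpha x,\,(\alpha-1)x\}.
\]
When the law of $(\X,Y)$ is known only approximately, one may instead minimize the
largest expected loss over a neighborhood of a reference law $F_0$. For a norm
$\|\cdot\|$ on $\R^{d+1}$ and $p\in[1,\infty]$, let $W_p(F,F_0)$ be the infimum of
the $L^p$ norm of $\|(\X,Y)-(\X_0,Y_0)\|$ over all couplings of $(\X,Y)\sim F$ and
$(\X_0,Y_0)\sim F_0$. The neighborhood considered here is the Wasserstein ball
\[
\B_p(F_0,\varepsilon)=\{F:\ W_p(F,F_0)\le\varepsilon\}.
\]

The main theorem of \citet{ZMW26} solves this robust problem in terms of a
regularized one. The two problems have the same value and the same optimal slope
vectors, and for $p>1$ their intercepts differ by an explicit multiple of the
radius. A second theorem in that paper shows that, for $p>1$, this additive
structure singles out the check loss.

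This paper gives elementary proofs of both theorems, based on the following
observation. The derivative of the check loss at a random residual is a random
variable $\xi$ with only two possible values, $\alpha$ and $\alpha-1$. Its mean
therefore determines its law, and its $L^q$ norm is a concave function of its
mean. The tangent to this function at zero gives
\begin{equation}\label{eq:idea}
\|\xi\|_{L^q}\le c_{\alpha,p}+\kappa_{\alpha,p}\,\E[\xi].
\end{equation}
By H\"older's inequality, moving the residual by $r$ in $L^p$ contributes at most
$r\|\xi\|_{L^q}$ to the loss. Raising the intercept by $\kappa_{\alpha,p}r$
contributes $-\kappa_{\alpha,p}r\,\E[\xi]$. By \eqref{eq:idea} the total is at most
$c_{\alpha,p}r$, which is the regularization term.

\paragraph{Relation with other work.}
The proof of the reformulation in \citet{ZMW26} first projects the ball to the
real line by a theorem of \citet{MWW22}. For $1<p<\infty$ it then applies the
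strong duality theorem of \citet{GK23}, computes the dual integrand by cases, and
optimizes the Lagrange multiplier. The orders $p=1$ and $p=\infty$ are treated
separately. Their proof of the uniqueness theorem uses a growth estimate, weak
compactness and semicontinuity, a case analysis of an extremal law, and a minimax
theorem. A similar multiplier calculation for Conditional Value-at-Risk appears in
\citet[Proposition~6.20]{KSW24}. Closed-form solutions of the closely related
Wasserstein newsvendor problem were obtained by \citet{LKM21}.

The closest arguments to ours concern convex risk functionals. The idea of
evaluating their worst case by H\"older's inequality, moving the data along a
subgradient, comes from \citet{PPW12} and \citet{W14}; see also \citet{WLM22} and,
for signed distortions, \citet[Proposition~1]{LWW26}. Our lower bound is this known
construction, applied to the classical first-order condition for a quantile.
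Applied to $\inf_s\E[\ell_\alpha(\cdot-s)]$, the known argument evaluates the game
in which the intercept is chosen \emph{after} the distribution. Robust regression
chooses it \emph{before}. A minimax theorem would identify the two values, but
would still leave the optimal intercept to be found. Inequality \eqref{eq:idea}
does both at once. To our knowledge it has not been used in this way before.

For uniqueness, we compare small and large radii. The role of the $L^q$ norm of
the derivative at small radii is familiar from \citet{BDOW21}, and a
characterization for losses without an optimized intercept is due to
\citet{WLM22}. None of the results cited above is needed in our proofs.

\paragraph{Contributions.}
\begin{itemize}
\item[1.] We prove the reformulation \citep[Theorem~1]{ZMW26} by one argument for
all $p\in[1,\infty]$, all transport norms and all reference laws, with no moment
assumption. The correspondence between minimizers is proved in both directions.
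\item[2.] The argument exhibits a saddle point, so it also gives the minimax
identity and a worst-case distribution.
\item[3.] We prove the uniqueness theorem \citep[Theorem~2]{ZMW26} for all
$p\in(1,\infty]$, under a weaker hypothesis that involves only two limits at a
single reference law.
\end{itemize}

\paragraph{Notation.}
Random variables are defined on an atomless probability space. Only their laws
enter the problems, so the space may be chosen to carry any coupling or independent
event that we need. The exponent $q$ satisfies $1/p+1/q=1$. The dual norm of
$\|\cdot\|$ is $\|\cdot\|_*$, and $\overline{\bb}=(\bb,-1)$. We allow $d=0$,
meaning that there are no covariates; in that case we take $\|\cdot\|=|\cdot|$, so
that $\|\overline{\bb}\|_*=1$. The set of laws of random variables in $L^p$ is
$\M_p(\R)$. A number $t$ is an $\alpha$-quantile of $Z$ if
$\p(Z>t)\le1-\alpha\le\p(Z\ge t)$.

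\section{Tractable reformulation}\label{sec:2}

Fix a distribution $F_0$ on $\R^{d+1}$ and a radius $\varepsilon\ge0$. The robust
quantile regression problem is to minimize
\begin{equation}\label{eq:R}
R(\bb,s)=\sup_{F\in\B_p(F_0,\varepsilon)}\E^F[\ell_\alpha(Y-\bb^\top\X-s)]
\end{equation}
over $(\bb,s)\in\R^{d+1}$. The value $+\infty$ is allowed.

\subsection{Convex reformulation}

Define the constants
\[
\begin{array}{lll}
c_{\alpha,p}=\max\{\alpha,1-\alpha\},
&\kappa_{\alpha,p}=0,&\text{if }p=1,\\[4pt]
c_{\alpha,p}=\big(\alpha^q(1-\alpha)+\alpha(1-\alpha)^q\big)^{1/q},\quad
&\kappa_{\alpha,p}=\dfrac{\alpha^q-(1-\alpha)^q}{q}\,c_{\alpha,p}^{1-q},\quad
&\text{if }p\in(1,\infty].
\end{array}
\]
In particular, $c_{\alpha,\infty}=2\alpha(1-\alpha)$ and
$\kappa_{\alpha,\infty}=2\alpha-1$. The regularized objective is the convex
function
\begin{equation}\label{eq:L}
L(\bb,t)=\E^{F_0}[\ell_\alpha(Y-\bb^\top\X-t)]
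+c_{\alpha,p}\,\varepsilon\|\overline{\bb}\|_*.
\end{equation}

\begin{theorem}\label{thm:main}
Let $p\in[1,\infty]$ and $\varepsilon\ge0$, and let $F_0$ be any distribution on
$\R^{d+1}$. For every $\bb\in\R^d$,
\begin{equation}\label{eq:values}
\sup_{F\in\B_p(F_0,\varepsilon)}\ \inf_{s\in\R}\E^F[\ell_\alpha(Y-\bb^\top\X-s)]
=\inf_{s\in\R}R(\bb,s)=\inf_{t\in\R}L(\bb,t).
\end{equation}
Consequently $\inf R=\inf L$. Moreover, $(\bb^*,t^*)$ minimizes $L$ if and only if
$(\bb^*,s^*)$ minimizes $R$, where
\begin{equation}\label{eq:shift}
s^*=t^*+\kappa_{\alpha,p}\,\varepsilon\|\overline{\bb^*}\|_*.
\end{equation}
\end{theorem}

The equality of optimal values and the passage from $t^*$ to $s^*$ together make up
Theorem~1 of \citet{ZMW26}.

We turn to general losses. For a convex function $\ell:\R\to\R$, put
\[
\rho(G)=\inf_{s\in\R}\E^G[\ell(X-s)],\qquad G\in\M_p(\R).
\]
We also write $\rho(X)$ for the value of $\rho$ at the law of $X$. As in
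\citet{ZMW26}, $\rho$ is assumed to be real-valued. The ball
$\B_p(\delta_0,\varepsilon)$ consists of the laws of the random variables with
$\|X\|_{L^p}\le\varepsilon$, so the worst-case increase of $\rho$ on this ball is
\[
w(\varepsilon)=\sup_{\|X\|_{L^p}\le\varepsilon}\rho(X)-\rho(0).
\]

\begin{theorem}\label{thm:unique}
Let $p\in(1,\infty]$, and let $\ell:\R\to\R$ be convex with $\rho$ real-valued on
$\M_p(\R)$. The following are equivalent.
\begin{itemize}
\item[(i)] There is $c>0$ such that
$\sup_{G\in\B_p(G_0,\varepsilon)}\rho(G)=\rho(G_0)+c\varepsilon$ for all
$G_0\in\M_p(\R)$ and $\varepsilon\ge0$.
\item[(ii)] There is $c>0$ such that $w(\varepsilon)/\varepsilon\to c$ both as
$\varepsilon\downarrow0$ and as $\varepsilon\to\infty$.
\item[(iii)] $\ell(x)=\gamma\,\ell_\alpha(x-x_0)+y_0$ for some $\alpha\in(0,1)$,
$\gamma>0$ and $x_0,y_0\in\R$.
\end{itemize}
\end{theorem}

The equivalence of (i) and (iii) is Theorem~2 of \citet{ZMW26}. Condition (ii)
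explains it. Small balls detect the slopes of $\ell$ next to its minimum, and large
balls detect its steepest slopes. For $p>1$ the regularization constant of a
two-slope loss is strictly increasing in the size of each slope. The two limits can
therefore agree only if $\ell$ has a single slope on each side of its minimum.

\subsection{Worst-case distributions}

Fix $\bb$, let $(\X_0,Y_0)\sim F_0$, and write
\begin{equation}\label{eq:Zr}
Z=Y_0-\bb^\top\X_0,\qquad r=\varepsilon\|\overline{\bb}\|_*.
\end{equation}
Choose $\mathbf v\in\R^{d+1}$ with $\|\mathbf v\|=1$ and
$(-\bb,1)^\top\mathbf v=\|\overline{\bb}\|_*$. Let $t_0$ be an $\alpha$-quantile of
$Z$. Since the probability space is atomless, there is an event $A$ with
\begin{equation}\label{eq:A}
\{Z>t_0\}\subseteq A\subseteq\{Z\ge t_0\},\qquad \p(A)=1-\alpha.
\end{equation}
Put $\xi_0=\alpha\one_A+(\alpha-1)\one_{A^c}$.

\begin{proposition}[Saddle point]\label{prop:saddle}
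Let $p\in[1,\infty]$ and $Z\in L^1$. Let $F^*$ be the law of
$(\X_0,Y_0)+\varepsilon U\mathbf v$, where $\|U\|_{L^p}=1$ and
$\E[\xi_0U]=\|\xi_0\|_{L^q}$. Then $F^*\in\B_p(F_0,\varepsilon)$, and
\[
\E^F[\ell_\alpha(Y-\bb^\top\X-t_0-\kappa_{\alpha,p}r)]\ \le\ L(\bb,t_0)\ \le\
\E^{F^*}[\ell_\alpha(Y-\bb^\top\X-s)]
\]
for all $F\in\B_p(F_0,\varepsilon)$ and $s\in\R$.
\end{proposition}

For $p>1$ one can take
$U=c_{\alpha,p}^{1-q}\big(\alpha^{q-1}\one_A-(1-\alpha)^{q-1}\one_{A^c}\big)$. This
is the two-valued displacement in \citet[Proposition~3]{ZMW26}. There its
optimality is deduced from the reformulation, whereas here it supplies half of the
proof of the reformulation.

\section{Conclusion}

The regularization constant and the intercept correction in Wasserstein robust
quantile regression are the value and the derivative at zero of one concave
function. This accounts for the reformulation at every Wasserstein order. Since the
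check loss can then be used to bound any other convex loss from below at large
scales and from above at small scales, it accounts for the uniqueness theorem as
well.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}

\section{Proofs of the Main Results}

\subsection{Proof of Theorem \ref{thm:main}}

In this subsection, $c=c_{\alpha,p}$ and $\kappa=\kappa_{\alpha,p}$, and $Z$, $r$,
$\mathbf v$, $t_0$, $\xi_0$ are as in Section~\ref{sec:2}. A \emph{slope variable}
is a random variable with values in $\{\alpha-1,\alpha\}$. For any random variable
$T$ and any slope variable $\xi$ we have $\xi T\le\ell_\alpha(T)$. Equality holds
for $\xi=\alpha-\one_{\{T<0\}}$, which we call the \emph{slope at $T$}.

\begin{lemma}\label{lem:tangent}
For slope variables $\xi$, the norm $\|\xi\|_{L^q}$ is a concave function $g$ of
$\E[\xi]\in[\alpha-1,\alpha]$, with $g(0)=c$ and $g'(0)=\kappa$. In particular,
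$\|\xi\|_{L^q}\le c+\kappa\E[\xi]$.
\end{lemma}

\begin{proof}
If $\E[\xi]=m$, then $\p(\xi=\alpha)=1-\alpha+m$. For $q<\infty$ this gives
\[
g(m)=\Big(c^q+\big(\alpha^q-(1-\alpha)^q\big)m\Big)^{1/q},
\]
which has the stated properties. For $q=\infty$, $g$ equals $c$ in the interior of
the interval and is at most $c$ at the endpoints.
\end{proof}

\begin{lemma}\label{lem:bounds}
Suppose that $Z\in L^1$.
\begin{itemize}
\item[(i)] For every $t\in\R$, we have $R(\bb,t+\kappa r)\le L(\bb,t)$.
\item[(ii)] For every slope variable $\xi$ there is $F_\xi\in\B_p(F_0,\varepsilon)$
such that
\[
\E^{F_\xi}[\ell_\alpha(Y-\bb^\top\X-s)]\ge\E[\xi(Z-s)]+r\|\xi\|_{L^q}
\qquad\text{for all }s\in\R.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $F\in\B_p(F_0,\varepsilon)$ and $\delta>0$. By the definitions of $W_p$ and
of the dual norm, there is a coupling of $F$ and $F_0$ in which
$Y-\bb^\top\X=Z+V$ with $\|V\|_{L^p}\le r+\delta$. Let $\xi$ be the slope at
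$Z+V-t-\kappa r$. H\"older's inequality, the bound $|\xi|\le1$ and
Lemma~\ref{lem:tangent} give
\begin{align*}
\E[\ell_\alpha(Z+V-t-\kappa r)]
&=\E[\xi(Z-t)]+\E[\xi V]-\kappa r\,\E[\xi]\\
&\le\E[\ell_\alpha(Z-t)]+r\big(\|\xi\|_{L^q}-\kappa\E[\xi]\big)+\delta
\ \le\ L(\bb,t)+\delta.
\end{align*}
Let $\delta\downarrow0$ and take the supremum over $F$.

(ii) Take any $U$ with $\|U\|_{L^p}=1$ and $\E[\xi U]=\|\xi\|_{L^q}$. The usual
choices are $U=\sgn(\xi)(|\xi|/\|\xi\|_{L^q})^{q-1}$ for $p>1$, and
$U=\sgn(\xi)\one_B/\p(B)$ with $B=\{|\xi|=\|\xi\|_{L^\infty}\}$ for $p=1$. The law
$F_\xi$ of $(\X_0,Y_0)+\varepsilon U\mathbf v$ lies in the ball, and its residual
is $Z+rU$. Now take expectations in $\ell_\alpha(Z+rU-s)\ge\xi(Z-s)+r\xi U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\bb$. If $Z\notin L^1$, then all three terms in \eqref{eq:values} are
$+\infty$, because $F_0$ belongs to the ball. So let $Z\in L^1$. By \eqref{eq:A},
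$\E[\xi_0]=0$ and $\xi_0(Z-t_0)=\ell_\alpha(Z-t_0)$. Hence $\|\xi_0\|_{L^q}=c$ and
$\E[\xi_0(Z-s)]=\E[\ell_\alpha(Z-t_0)]$ for every $s$, and
Lemma~\ref{lem:bounds}(ii) reads
\begin{equation}\label{eq:lower}
\E^{F_{\xi_0}}[\ell_\alpha(Y-\bb^\top\X-s)]\ge L(\bb,t_0)
\qquad\text{for all }s\in\R.
\end{equation}
Using \eqref{eq:lower}, the trivial inequality $\sup\inf\le\inf\sup$, and
Lemma~\ref{lem:bounds}(i) in turn, we obtain
\[
L(\bb,t_0)\le\sup_F\inf_s\E^F[\ell_\alpha(Y-\bb^\top\X-s)]
\le\inf_sR(\bb,s)\le\inf_tL(\bb,t)\le L(\bb,t_0).
\]
This proves \eqref{eq:values}, and so $\inf R=\inf L$. If this common value is
$+\infty$, then every point minimizes both functions. Otherwise, if $(\bb^*,t^*)$
minimizes $L$, then Lemma~\ref{lem:bounds}(i) gives
$R(\bb^*,s^*)\le L(\bb^*,t^*)=\inf R$. This completes the proof of the theorem in
the form stated by \citet{ZMW26}.

For the converse, let $(\bb,t+\kappa r)$ minimize $R$, with a finite value. That
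value is $L(\bb,t_0)$, by the chain of inequalities above. Let $\xi_1$ be the slope
at $Z-t$, and put $m=\E[\xi_1]$. Let $\xi_\theta$ equal $\xi_1$ on an event of
probability $\theta$ independent of $(Z,\xi_0)$, and equal $\xi_0$ elsewhere. Then
$\E[\xi_\theta]=\theta m$. By Lemmas~\ref{lem:bounds}(ii) and~\ref{lem:tangent}, as
$\theta\downarrow0$,
\begin{align*}
L(\bb,t_0)&\ge(1-\theta)\E[\ell_\alpha(Z-t_0)]
+\theta\big(\E[\ell_\alpha(Z-t)]-\kappa rm\big)+r\,g(\theta m)\\
&=(1-\theta)L(\bb,t_0)+\theta L(\bb,t)+o(\theta).
\end{align*}
Therefore $L(\bb,t)\le L(\bb,t_0)=\inf R=\inf L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

For $a,b>0$, let $h_{a,b}(x)=\max\{ax,-bx\}$. Then $h_{a,b}=(a+b)\ell_\alpha$ with
$\alpha=a/(a+b)$. Since $p>1$, we have $q<\infty$, and the regularization constant
$C(a,b)=(a+b)c_{\alpha,p}$ of this loss satisfies
\begin{equation}\label{eq:C}
C(a,b)^q=\frac{ab}{a+b}\,\big(a^{q-1}+b^{q-1}\big).
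\end{equation}
Thus $C$ is strictly increasing in each variable on $(0,\infty)^2$, and it extends
continuously to $[0,\infty)^2$ with value $0$ on the axes. If $p<\infty$, it tends
to infinity when one variable tends to infinity and the other is fixed and
positive.

Apply \eqref{eq:values} and Lemma~\ref{lem:bounds}(i) with $d=0$, $F_0=\delta_0$
and $t=0$, and multiply by $a+b$. With $\kappa=\kappa_{\alpha,p}$, this gives
\begin{gather}
\sup_{\|X\|_{L^p}\le\varepsilon}\ \inf_{s\in\R}\E[h_{a,b}(X-s)]
=C(a,b)\,\varepsilon,\label{eq:h1}\\
\E[h_{a,b}(X-\kappa\varepsilon)]\le C(a,b)\,\varepsilon
\quad\text{whenever }\|X\|_{L^p}\le\varepsilon.\label{eq:h2}
\end{gather}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Under (iii), the shift $x_0$ is absorbed by $s$, and \eqref{eq:values} with $d=0$
gives (i) with $c=\gamma c_{\alpha,p}$. Taking $G_0=\delta_0$ in (i) gives (ii). It
remains to derive (iii) from (ii).

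\emph{Normalization.} The number $\inf\ell=\rho(0)$ is finite. Suppose that $\ell$
is monotone. For $X\in L^p$, some $\ell(X-s)$ is integrable, and $\ell(X-s)$
decreases to $\inf\ell$ as $s$ tends to the appropriate end of the real line. By
dominated convergence, $\rho(X)=\inf\ell$. Then $w\equiv0$, contrary to (ii). So
$\ell$ has subgradients of both signs, and hence attains its minimum. Translating
its graph does not change $w$, so we may assume that $\ell(0)=\min\ell=0$.

\emph{Large balls.} Let $a>0$ and $-b<0$ be subgradients of $\ell$ at any two
points. The two supporting lines show that $\ell\ge h_{a,b}-K$ for some constant
$K$. By \eqref{eq:h1}, $w(\varepsilon)\ge C(a,b)\varepsilon-K$. Dividing by
$\varepsilon$ and letting $\varepsilon\to\infty$ gives
\begin{equation}\label{eq:large}
C(a,b)\le c.
\end{equation}
If $p<\infty$, then \eqref{eq:C} and \eqref{eq:large} show that the subgradients of
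$\ell$ are bounded. In that case $\ell(x)\le M|x|$ for some $M$ and all $x$.

\emph{Small balls.} Let $a_0\ge0$ and $-b_0\le0$ be the right and left derivatives
of $\ell$ at $0$. Fix $a>a_0$ and $b>b_0$. Then $\ell\le h_{a,b}$ on some interval
$[-\eta,\eta]$ with $\eta>0$. If $p<\infty$, it follows that
$\ell(x)\le h_{a,b}(x)+M\eta^{1-p}|x|^p$ for all $x$. So \eqref{eq:h2} gives, for
$\|X\|_{L^p}\le\varepsilon$,
\[
\rho(X)\le\E[\ell(X-\kappa\varepsilon)]
\le C(a,b)\,\varepsilon+M\eta^{1-p}(1+|\kappa|)^p\varepsilon^p.
\]
If $p=\infty$, the same bound holds without the last term as soon as
$(1+|\kappa|)\varepsilon\le\eta$. In both cases, dividing by $\varepsilon$ and
letting $\varepsilon\downarrow0$ gives $c\le C(a,b)$. Letting $a\downarrow a_0$ and
$b\downarrow b_0$, we get
\begin{equation}\label{eq:small}
c\le C(a_0,b_0).
\end{equation}
In particular, $a_0>0$ and $b_0>0$.

\emph{Comparison.} Let $a$ be a subgradient of $\ell$ at a positive point and $-b$
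a subgradient at a negative point. Convexity gives $a\ge a_0$ and $b\ge b_0$, while
\eqref{eq:large} and \eqref{eq:small} give $C(a,b)\le C(a_0,b_0)$. Since $C$ is
strictly increasing, $a=a_0$ and $b=b_0$. Hence $\ell=h_{a_0,b_0}$, which is (iii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:saddle}}

The left inequality is Lemma~\ref{lem:bounds}(i) with $t=t_0$. The law $F^*$ is the
law $F_{\xi_0}$ constructed in the proof of Lemma~\ref{lem:bounds}(ii), so it lies
in the ball, and the right inequality is \eqref{eq:lower}.\qed

\end{document}
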